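\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{notation}[theo]{Notation}
\newtheorem{remark}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\ux}{\underline{x}}
\newcommand{\uX}{\underline{X}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\um}{\underline{\mu}}
\newcommand{\uxi}{\underline{\xi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\title[The algebraic closure of formal power series]{A description of the algebraic closure of formal power series in several variables.}
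\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a field $K$ of characteristic zero and an integer $r\geq 2$. We give a necessary and sufficient condition, in terms of its coefficients, for a Puiseux series in $r$ variables to be algebraic over $K((x_1,\ldots,x_r))$. It uses two operations: conjugating algebraic functions of one variable, and exchanging the two variables of a double power series. A series is algebraic exactly when a procedure built on these operations stops. The procedure then returns all the conjugates of the series, hence its minimal polynomial. The integral closure of $K[[x_1,\ldots,x_r]]$ is described in the same way. As an application, we prove an algebraic independence theorem for the values of arbitrary one-variable power series at an algebraic series that is not integral.
\end{abstract}

\maketitle
\tableofcontents

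\section{Introduction.}

Throughout this article, $K$ is a field of characteristic zero and $\ux=(x_1,\ldots,x_r)$ is a tuple of $r\geq 2$ indeterminates. We write $R:=K[[\ux]]$, and $F:=K((\ux))$ for its field of fractions. Following Hickel and Matusinski \cite{HM23}, we call \emph{algebroid} an element that is algebraic over $F$. In one variable, the Newton-Puiseux theorem says that the algebroid elements are exactly the Puiseux series. Its known extensions to several variables go in one direction only. They produce algebraically closed fields of series in which the roots of polynomials can be expanded \cite{McD95,GP00,AI09,Ron17}, such as the following one.

\begin{theorem*}[{\cite[Section 2]{HM23}}]
For $p\geq1$ and $q_1,\ldots,q_{r-1}\geq 0$, put $\zeta_i:=(x_i/x_{i+1}^{q_i})^{1/p}$ for $i<r$ and $\zeta_r:=x_r^{1/p}$. The union $\cK_r$ of the fields $L((\zeta_1,\ldots,\zeta_r))$, over all such integers and all finite extensions $L$ of $K$, is algebraically closed.
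\end{theorem*}

These fields are far larger than the algebraic closure of $F$. For instance, $\cK_r$ contains $\exp(x_1/x_2)$. Algebroid series are known to have special properties. They satisfy analogues of the theorems of Eisenstein \cite{Tou90,Ron17}, Liouville \cite{Ron06} and Fabry \cite{AR19}, the minimal cone of their support is rational \cite{ADR22}, and certain of their partial series are algebraic functions \cite{HM23}. All of these are necessary conditions. The algorithm of \cite{HM23} starts from a series already known to be algebroid, and finds the polynomials that annihilate it to a prescribed order. The problem of telling \emph{which} series are algebroid is singled out as open in the introductions of \cite{Ron17} and \cite{ADR22}. Our main theorem answers it.

It is convenient to take $K$ algebraically closed and to work in the field $\cH_r$ of formal sums
$$y=\sum_{n\in\frac1p\mathbb{Z},\ n\geq n_0}y_n,\qquad p\geq 1,$$
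where the $y_n$ lie in one finite extension of $K(\ux)$ and are homogeneous of degree $n$, that is, $\sum_i x_i\,\partial y_n/\partial x_i=ny_n$. The \emph{order} of $y$ is the least $n$ with $y_n\neq0$. The field $\cH_r$ is the algebraic closure of the completion of $F$ for the order valuation. The problem for $\cK_r$, over any $K$, reduces to the problem for $\cH_r$ by a monomial substitution (Lemma \ref{lem:reduction}).\medskip

\noindent$\bullet$ \textbf{Characterization of the algebroid series and computation of their conjugates.}\medskip

Let $\ul,\um$ be two $r$-tuples of new indeterminates. Let $k$ be an algebraic closure of $K(\ul,\um)$, let $\Omega$ be an algebraic closure of $k(s)$, and $\Gamma:=\mathrm{Gal}(\Omega/k(s))$. We set
$$\cE:=\bigcup_{p,\,L}L((t^{1/p})),\qquad k(s)\subseteq L\subseteq\Omega,\quad [L:k(s)]<\infty .$$
We denote by $v$ the order in $t$. The group $\Gamma$ acts on $\cE$ through the coefficients. Put $\uxi:=\ul s+\um$ and fix a $K$-embedding of $\overline{K(\ux)}$ in $\Omega$ that sends $\ux$ to $\uxi$. The substitution $\ux=t\uxi$ gives an embedding
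$$\iota:\cH_r\rightarrow\cE,\qquad \iota(y)=\sum_n y_n(\uxi)\,t^n .$$

A \emph{place} over $\alpha\in k\cup\{\infty\}$ is a $k$-embedding $\eps$ of $\Omega$ in the field of Puiseux series in $u$ over $k$, with $\eps(s)=\alpha+u$ if $\alpha\in k$ and $\eps(s)=1/u$ if $\alpha=\infty$. Applying it to the coefficients of $f\in\cE$, we get an \emph{expansion of $f$ over $\alpha$},
$$\eps(f)=\sum_{m,n}c_{m,n}u^mt^n .$$
Now fix an integer $N\geq1$ and put $\tau:=t^{1/N}$. If $n+m/N$ is bounded below on the support of $\eps(f)$, we may substitute $\tau/u$ for $u$. The result is the \emph{flip}
$$\eps(f)^*:=\sum_{m,n}c_{m,n}u^{-m}t^{n+m/N}.$$

\begin{defi}\label{defi:move}
Let $w$ be a finite word with letters in $k$, let $\eps$ be a place over $\alpha\in k$ and $\eps'$ a place over $\infty$. If $g,g'\in\cE$ satisfy $\eps(g)^*=\eps'(g')$, we say that the \emph{downward move} defined by $\eps,\eps'$ takes $(w,g)$ to $(w\alpha,g')$, and that the \emph{upward move} takes $(w\alpha,g')$ to $(w,g)$.

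The \emph{determinations} of $f\in\cE$ are the pairs reached from $(\emptyset,f)$ by finitely many moves. We denote by $S_w$ the set of those $g$ for which $(w,g)$ is a determination.
\end{defi}

Thus a move is \emph{possible} at a given pair when the relevant expansion can be flipped, and the coefficients of the powers of $t$ in the flip lie in a finite extension of $k(u)$.

\begin{defi}\label{defi:reduced}
An expansion over $\alpha\in k$ is \emph{terminal} if it is equal to
$$G\big((u-\psi)^{1/p},t^{1/p}\big)\quad\text{for some }p\geq1,\quad\psi\in\tau k[[\tau]],\quad G\in k[[X,T]][1/(XT)],$$
where $(u-\psi)^{1/p}:=u^{1/p}(1-\psi/u)^{1/p}$. In particular, an expansion without negative powers of $u$ is terminal.

The \emph{reduced procedure} starts from $(\emptyset,f)$. It repeatedly applies the elements of $\Gamma$, the upward moves, and those downward moves whose expansion is not terminal. We say that it \emph{stops} if all these moves are possible, if it generates a finite set $\Sigma$ of pairs, and if the coefficients of the series occurring in $\Sigma$ have poles over finitely many points $\alpha$ only.
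\end{defi}

\begin{theo}\label{theo:main}
Let $y\in\cH_r$ and $f:=\iota(y)$. The following are equivalent.
\begin{enumerate}
\item[(i)] The series $y$ is algebraic over $K((\ux))$.
\item[(ii)] For some $N$, the reduced procedure stops.
\item[(iii)] For some $N$, the following three conditions hold:
\begin{itemize}
\item[(C1)] every move is possible at every determination of $f$;
\item[(C2)] the set $S_\emptyset$ is finite;
\item[(C3)] the sums $\sum_{|w|=a}\max\{0,\kappa(w)-\kappa(w^-)\}$, $a\geq1$, are bounded. Here $w^-$ is $w$ without its last letter, and $\kappa(w):=\sum_{g\in S_w}\max\{0,-v(g)\}$.
\end{itemize}
\end{enumerate}
In that case, {\rm(ii)} and {\rm(iii)} hold for all the multiples of some integer. Whenever one of them holds, the series that it attaches to the empty word are exactly the images by $\iota$ of the conjugates of $y$ over $K((\ux))$.

Moreover, $y$ is integral over $K[[\ux]]$ if and only if, for some $N$, conditions {\rm(C1)} and {\rm(C2)} hold and no determination of $f$ has negative order.
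\end{theo}

No equation over $F$ enters these conditions. The elementary tests are linear inequalities on supports, possibly after a translation of $u$, and the algebraicity of series in \emph{one} variable over $k(u)$, which is the problem treated by Wilczynski determinants in \cite{HM17}. Each test involves infinitely many coefficients. This cannot be avoided, since algebraicity can be destroyed by a perturbation of arbitrarily high order. We also show that the first impossible move may be arbitrarily remote (Example \ref{ex:hidden}), and that (C2) cannot be omitted (Example \ref{ex:infinite}).\medskip

\noindent$\bullet$ \textbf{Algebraic independence of the values of power series at an algebroid series.}\medskip

The transcendence of $\exp(x_1/x_2)$ can be read on its homogeneous part of degree zero. The criterion gives the following general statement, in which the obstruction need not be visible on the given series.

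\begin{theo}\label{theo:indep}
Let $y\in\cH_r$ be algebroid and of positive order. If $y$ is not integral over $K[[\ux]]$, and if $g_1,\ldots,g_l\in K[[Z]]$ are algebraically independent over $K(Z)$, then $g_1(y),\ldots,g_l(y)$ are algebraically independent over $K((\ux))$.

Consequently, for $y$ algebroid of positive order and $g\in K[[Z]]$, the series $g(y)$ is algebroid if and only if $y$ is integral or $g$ is algebraic.
\end{theo}

The model for Theorem \ref{theo:main} is Riemann's theorem that a finitely valued analytic function with algebraic singularities is algebraic. In positive characteristic, which we do not treat, the theorems of Christol \cite{Chr79} and Kedlaya \cite{Ked06} also express algebraicity as the finiteness of an orbit, for quite different operators. Geometrically, our words are points of a non-archimedean disc and the determinations are points of a cover of it. Such covers are well understood when they are given \cite{HS05,ABBR15}. Passing from one exceptional curve to the next by means of the Abhyankar-Jung theorem is an idea from the proofs of Gabrielov's rank theorem \cite{Tou90,BCR21}, where the equation is known and convergence is propagated. Here the cover is unknown, and it is rebuilt from a single series.

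The plan is the following. Section \ref{sect:prelim} gathers the formal properties of the moves. In Section \ref{sect:line}, we show that $\iota$ reduces the problem, for every $r$, to a problem over a disc. Section \ref{sect:disc} solves the latter and proves Theorem \ref{theo:main}. Theorem \ref{theo:indep} is proved in Section \ref{sect:indep}, and Section \ref{sect:ex} contains the examples.

\section{Preliminaries.}\label{sect:prelim}

We set $\cT:=\bigcup_pk[s][[t^{1/p}]]$ and denote by $\cM\subset\cE$ its field of fractions. Note that $\iota(R)\subset\cT$. Three classical results will be used.

\begin{description}
\item[Newton-Puiseux] For a field $L_0$ of characteristic zero, the union of the fields $L((t^{1/p}))$, with $L$ finite over $L_0$, is an algebraic closure of $L_0((t))$. So $\cE$ is algebraically closed. So is $\cH_r$, as one sees by writing $y_n=c_nx_r^n$ with $c_n$ algebraic over $K(x_1/x_r,\ldots,x_{r-1}/x_r)$.
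\item[Abhyankar-Jung] A monic polynomial over $k[[X_1,X_2]]$ whose discriminant is a monomial times a unit splits over $k[[X_1^{1/p},X_2^{1/p}]]$ for some $p$ \cite{Abh55,PR12}.
\item[Weierstrass preparation] Every nonzero $b\in\cT$ is the product of a power of $t$, of a unit of $\cT$ and of a polynomial $\prod_i(s-\sigma_i)^{m_i}$, where the $\sigma_i$ are distinct Puiseux series in $t$ over $k$, of nonnegative order \cite[5.2.2]{BGR84}. We call the $\sigma_i$ the \emph{zeros} of $b$.
\end{description}

\begin{lemma}\label{lem:reduction}
Let $K$ be any field of characteristic zero and $y\in L((\zeta_1,\ldots,\zeta_r))\subset\cK_r$. Put $e_r:=1$ and $e_i:=1+q_ie_{i+1}$. The substitution $x_i=X_i^{pe_i}$ turns $y$ into an element of the field $\cH_r$ built on $\overline K$ and $\uX$. This element is algebraic over $\overline K((\uX))$ if and only if $y$ is algebraic over $K((\ux))$.
\end{lemma}
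\begin{proof}
The $\zeta_i$ become multiplicatively independent Laurent monomials of degree one in $\uX$, which gives the first assertion. The extensions $\overline K((\uX))/\overline K((\ux))$ and $L((\ux))/K((\ux))$ are finite. Finally, write $y=g/h$ with $g,h\in L[[\zeta_1,\ldots,\zeta_r]]$. A nontrivial relation $\sum_ja_jg^jh^{d-j}=0$ over $\overline K[[\ux]]$ gives one over $L[[\ux]]$: apply to all the coefficients an $L$-linear form $\overline K\rightarrow L$ that does not kill every $a_j$.
\end{proof}

From now on, $K$ is algebraically closed. All expansions lie in the field $\bigcup_pk((u^{1/p}))((t^{1/p}))$. Put $U:=u$ and $V:=\tau/u$, so that $\tau=UV$ and $u^mt^n=U^{m+Nn}V^{Nn}$. The series that can be flipped form the ring
$$\cA:=\bigcup_pk[[U^{1/p},V^{1/p}]][1/t],$$
and the flip is the automorphism of $\cA$ that exchanges $U$ and $V$.

\begin{notation}
For a word $w=\alpha_0\cdots\alpha_{a-1}$ of length $|w|=a$, we put $\phi_w:=\sum_i\alpha_i\tau^i$. We denote by $\rho_w$ the substitution $s\mapsto\phi_w+\tau^as$. It is an injective endomorphism of $\cT$ that does not lower the order, and $\rho_{ww'}=\rho_{w'}\circ\rho_w$. We identify a series $\sigma\in k[[\tau]]$ with the infinite word of its coefficients, and we denote by $\ell(w,\sigma)$ the length of the longest common prefix of $w$ and $\sigma$.
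\end{notation}

For $\sigma\in k[[\tau]]$ we have
\begin{equation}\label{eq:order}
v(\rho_w(s-\sigma))=\ell(w,\sigma)/N .
\end{equation}
If $\eps$ is a place over $\alpha\in k$, then $\eps(\rho_w(s-\sigma))=\phi_{w\alpha}-\sigma+\tau^{|w|}u$. Hence
\begin{equation}\label{eq:factor}
\eps(\rho_w(s-\sigma))=
\begin{cases}
\tau^{|w|}(u-\psi)\text{ with }\psi\in\tau k[[\tau]]&\text{if $w\alpha$ is a prefix of $\sigma$,}\\
\tau^{\ell(w,\sigma)}\times\text{a unit of }k[[u,\tau]]&\text{otherwise.}
\end{cases}
\end{equation}
Since $u-\psi=U(1-V\psi/\tau)$, in both cases this is a monomial in $U,V$ times a unit of $k[[U,V]]$.

\begin{lemma}\label{lem:formal}
Consider a move from a word $w$ to a word $w'$.
\begin{enumerate}
\item The series at which it is possible form a subring of $\cE$, on which it acts as an injective ring homomorphism. Changing the place of arrival replaces the result by any of its $\Gamma$-conjugates.
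\item It takes $\rho_w(b)$ to $\rho_{w'}(b)$ for every $b\in\cT$. If $b\neq0$ has all its zeros in $k[[\tau]]$, it takes $1/\rho_w(b)$ to $1/\rho_{w'}(b)$.
\item Suppose that it takes $g_j$ to $g_j'$ for all $j\geq0$, that all these series lie in one field $L((t^{1/p}))$, and that $v(g_j)$ and $v(g'_j)$ tend to infinity. Then it takes $\sum g_j$ to $\sum g'_j$. In particular, if it takes $g$ to $g'$ and both have positive order, it takes $G(g,t^{1/p})$ to $G(g',t^{1/p})$ for every $G\in k[[X,T]]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Upward moves are the inverses of downward moves, so we may assume that $w'=w\alpha$.

(1) Places and the flip are injective ring homomorphisms. Two places over the same point have the same image, namely the algebraic closure of $k(u)$, so they differ by an element of $\Gamma$.

(2) The expansion of $\rho_w(b)$ over $\alpha$ is $b(\phi_{w\alpha}+\tau^{|w|}u,t)$. Its flip is $b(\phi_{w\alpha}+\tau^{|w|+1}/u,t)$, which is the expansion of $\rho_{w\alpha}(b)$ over $\infty$. If the zeros of $b$ lie in $k[[\tau]]$, these series are units of $\cA$ by \eqref{eq:factor}.

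(3) The flip acts monomial by monomial. Each monomial occurs in finitely many of the $\eps(g_j)$, and $n+m/N\geq\min_jv(g_j')$ on all their supports.
\end{proof}

Consider a sequence of moves that stays among the words beginning with a fixed word $w_0$. Erasing $w_0$ from all these words gives another sequence of moves, with the same series. So our statements also apply with $w_0$ in the role of the empty word.

\section{Restriction to a generic line.}\label{sect:line}

\begin{theo}\label{theo:line}
A series $y\in\cH_r$ is algebraic over $F$ if and only if $\iota(y)$ is algebraic over $\cM$. In that case, $\iota$ maps the monic minimal polynomial of $y$ to that of $\iota(y)$. The former has its coefficients in $R$ if and only if the latter has them in $\cT$.
\end{theo}

We need two lemmas. The first is a form of Bertini's theorem. The second is a formal version of Levi's extension theorem, and we follow the classical argument by Hankel determinants.

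\begin{lemma}\label{lem:bertini}
An element $h\in k(s)$ that is algebraic over $K(\uxi)$ belongs to $K(\uxi)$.
\end{lemma}
\begin{proof}
Let $Q(\uxi,Y)$ be the monic minimal polynomial of $h$ over $K(\uxi)$, and let $K_0$ be the algebraic closure of $K(\um)$ in $k$. The coefficients of $Q(\um+\ul s,Y)$ lie in $K_0(\ul)[[s]]$. Its reduction modulo $s$ is $Q(\um,Y)$, which splits over $K_0$ with simple roots. By Hensel's lemma, $h\in K_0(\ul)[[s]]$. A power series that is rational over $k$ is rational over any subfield containing its coefficients. Hence $h\in K_0(\ul,s)=K_0(s)(\uxi)$. The $\xi_i$ are algebraically independent over $K_0(s)$, and $K$ is algebraically closed. So $K(\uxi)$ is algebraically closed in $K_0(s)(\uxi)$.
\end{proof}

\begin{lemma}\label{lem:levi}
Let $\eta=\sum_n\eta_n\in\cH_r$ with all $\eta_n\in K(\ux)$. If $\iota(\eta)\in\cM$, then $\eta\in F$. If $\iota(\eta)\in\cT$, then $\eta\in R$.
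\end{lemma}
\begin{proof}
A nonzero $\eta_n$ is a quotient of forms, and then $n\in\mathbb{Z}$. Over $K_1:=K(\ul)$, we use the linear coordinates $z:=x_r/\lambda_r$ and $X_i:=x_i-\lambda_iz$ for $i<r$. A nonzero form $q\in K[\ux]$ is a polynomial in $z$ with leading coefficient $q(\ul)\in K_1^*$. So we can expand $\eta_n$ in $K_1[\uX]((1/z))$ as
$$\eta_n=\sum_{j\leq n}\eta_{n,j}(\uX)\,z^j,$$
where $\eta_{n,j}$ is a form of degree $n-j$. Put $A_j:=\sum_n\eta_{n,j}\in K_1[[\uX]]$.

The substitution $\ux=t\uxi$ gives $z=ts'$ and $X_i=t\mu_i'$, with $s':=s+\mu_r/\lambda_r$ and $\mu'_i:=\mu_i-\lambda_i\mu_r/\lambda_r$. In the expansion of $\iota(\eta)$ in $k((1/s'))((t))$, the coefficient of $s'^j$ is therefore $t^jA_j(t\um')$.

By Weierstrass preparation, there is a nonzero polynomial $g=\sum_{i=0}^eg_i(t)s'^i$ in $\cT$ such that $g\,\iota(\eta)\in\cT$. This product has no negative power of $s'$, so
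$$\sum_{i=0}^eg_i(t)\,t^{-i}A_{-j-i}(t\um')=0\qquad\text{for all }j\geq1 .$$
The map $A\mapsto A(t\um')$ is injective on $K_1[[\uX]]$, because the $\mu'_i$ are algebraically independent over $K_1$. Hence all the minors of order $e+1$ of the matrix $(A_{-j-i})_{j\geq1,\,0\leq i\leq e}$ vanish. There are thus $G_0,\ldots,G_e\in K_1[[\uX]]$, not all zero, with $\sum_iG_iA_{-j-i}=0$ for all $j\geq1$.

Put $G:=\sum_iG_iz^i\in K_1[[\ux]]$. The homogeneous components of $G\eta$ lie in $K_1\otimes_KK(\ux)$. Their expansions have no negative power of $z$, so they are polynomials. Choose a $K$-linear form $\pi:K_1\rightarrow K$ with $\pi(G)\neq0$. Then $\pi(G)\eta=\pi(G\eta)\in R$, so $\eta\in F$. If $\iota(\eta)\in\cT$, we can take $g=1$, $G=1$ and $\pi(1)=1$, so $\eta\in R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:line}]
Since $\iota(F)\subset\cM$, the direct implication is clear. Suppose that $\iota(y)$ is algebraic over $\cM$, with monic minimal polynomial $\Pi$.

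The family $(s,\ul,\uxi)$ is a transcendence basis of $\Omega$ over $K$. With respect to it, consider the derivations $D_0:=\partial/\partial s$, $D_i:=\partial/\partial\lambda_i$ for $1\leq i\leq r$, and $D:=\sum_i\xi_i\,\partial/\partial\xi_i$. Each of them sends $s$, $\lambda_j$ and $\mu_j=\xi_j-\lambda_js$ into $k[s]$. By the chain rule, each of them maps $k[s]$ into itself. So each preserves every finite extension of $k(s)$, and acts on $\cE$ through the coefficients.

The derivations $D_0,\ldots,D_r$ and $D-t\,\partial/\partial t$ of $\cE$ preserve $\cT$, hence $\cM$, and they kill $\iota(y)$. Applying one of them to the coefficients of $\Pi$ gives a polynomial over $\cM$ of smaller degree that vanishes at $\iota(y)$. So they kill every coefficient $h=\sum_nh_nt^n$ of $\Pi$.

Here $h_n\in k(s)$. Being killed by $D_0,\ldots,D_r$, it is algebraic over $K(\uxi)$. By Lemma \ref{lem:bertini}, $h_n=\eta_n(\uxi)$ with $\eta_n\in K(\ux)$. The relation $Dh_n=nh_n$ says that $\eta_n$ is homogeneous of degree $n$. By Lemma \ref{lem:levi}, $h\in\iota(F)$, and $h\in\iota(R)$ if $h\in\cT$. Thus $\Pi=\iota(P)$ with $P\in F[Y]$ and $P(y)=0$. Since $\Pi$ is irreducible, so is $P$.
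\end{proof}

\begin{remark}
As $k[[st,t]]\subset\cT$, a series is algebroid as soon as its restriction to the generic plane $\ux=\ul z+\um t$ is algebraic over $k((z,t))$, and the degrees are then the same. The equality of degrees is a local Bertini theorem in the manner of Chow \cite{Cho58}. For algebraicity over $K(\ux)$, a comparable restriction principle is \cite[Lemma 2.7]{JK}.
\end{remark}

\section{Characterization of the algebroid series.}\label{sect:disc}

In this section, $f$ is an arbitrary element of $\cE$.

\subsection{From the moves to an equation.}

Suppose that (C1) and (C2) hold. By Lemma \ref{lem:formal}(1), every $S_w$ is stable under $\Gamma$ (for $w=\emptyset$, move down and back up). A downward move is a bijection from $S_w$ onto $S_{w\alpha}$, whose inverse is an upward move. So all the $S_w$ have the same finite cardinality. The polynomial
$$P_w:=\prod_{g\in S_w}(Y-g)$$
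has its coefficients in some $k(s)((t^{1/p}))$, and the downward moves take them to those of $P_{w\alpha}$.

The key observation is that a pole is never absorbed by a downward move.

\begin{lemma}\label{lem:pole}
Let $h,h'\in k(s)((t^{1/p}))$, and suppose that a downward move over $\alpha$ takes $h$ to $h'$. If the coefficient of $t^n$ in $h$ has a pole at $\alpha$, there is $n'\leq n-1/N$ such that the coefficient of $t^{n'}$ in $h'$ is not a polynomial in $s$.
\end{lemma}
\begin{proof}
The expansion of $h$ contains a monomial $u^mt^n$ with $m\leq-1$. So the expansion of $h'$ over $\infty$ contains $u^{-m}t^{n+m/N}$. The expansion of a polynomial over $\infty$ has no positive power of $u$.
\end{proof}

\begin{propo}\label{prop:suff}
Assume {\rm(C1)} and {\rm(C2)}. Suppose that there is a nonzero $b\in\cT$ such that
\begin{equation}\label{eq:weight}
v(\rho_w(b)\,g)\geq0\qquad\text{for every determination }(w,g)\text{ of }f.
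\end{equation}
Then $\prod_{g\in S_\emptyset}(Y-bg)\in\cT[Y]$. The series $f$ is algebraic over $\cM$, and $S_\emptyset$ is the set of its conjugates.
\end{propo}
\begin{proof}
Fix $j$, and let $h_w$ be the coefficient of $Y^j$ in $\prod_{g\in S_w}(Y-\rho_w(b)g)$. It lies in some $k(s)((t^{1/p}))$ and has nonnegative order. By Lemma \ref{lem:formal}, the downward moves take $h_w$ to $h_{w\alpha}$.

Suppose that the coefficient of some $t^n$ in $h_\emptyset$ is not a polynomial. Then it has a pole at some $\alpha\in k$. Applying Lemma \ref{lem:pole} $a$ times, we find a word $w$ with $v(h_w)\leq n-a/N$. This is absurd for large $a$. Hence $h_\emptyset\in\cT$.

It follows that $P_\emptyset\in\cM[Y]$. So $f$ is algebraic over $\cM$, and its conjugates lie in $S_\emptyset$. Conversely, if $P\in\cT[Y]$ vanishes at $f$, then $\rho_w(P)$ vanishes on $S_w$ by Lemma \ref{lem:formal}. So every element of $S_\emptyset$ is a conjugate of $f$.
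\end{proof}

\subsection{From an equation to the moves.}

Let $P=\sum_{j=0}^da_jY^j\in\cT[Y]$ have degree $d\geq1$ and simple roots. Let $\sigma_1,\ldots,\sigma_l$ be the zeros of $\delta:=a_d\,\mathrm{Disc}(P)$. We say that $N$ is \emph{adapted} to $P$ if all the $\sigma_i$ lie in $k[[\tau]]$. The adapted integers are the multiples of one of them. We denote by $\cZ_w$ the set of the $d$ roots of $\rho_w(P)$ in $\cE$.

\begin{propo}\label{prop:nec}
Let $N$ be adapted to $P$.
\begin{enumerate}
\item Every move from a word $w$ to a word $w'$ is possible on $\cZ_w$, and maps it onto $\cZ_{w'}$.
\item If $w\alpha$ is a prefix of at most one $\sigma_i$, the expansions over $\alpha$ of the elements of $\cZ_w$ are terminal. If it is a prefix of none, they have no negative power of $u$.
\end{enumerate}
\end{propo}
\begin{proof}
The polynomial $Q:=a_d^{d-1}P(Y/a_d)\in\cT[Y]$ is monic, and its discriminant divides a power of $\delta$. Let $\eps$ be a place over $\alpha\in k$, and $\eps'$ a place over $\infty$.

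(1) For some $p$, the coefficients of $\eps\rho_w(P)$ lie in $k[[U^{1/p},V^{1/p}]]$. By \eqref{eq:factor}, $\eps\rho_w(\delta)$ is a monomial times a unit in this ring, and so are its divisors. By the Abhyankar-Jung theorem, $\eps\rho_w(Q)$ splits over $\cA$. Since $\eps\rho_w(a_d)$ is a unit of $\cA$, the $d$ roots of $\eps\rho_w(P)$ lie in $\cA$. These roots are the elements of $\eps(\cZ_w)$. By Lemma \ref{lem:formal}(2), their flips are $d$ distinct roots of $\eps'\rho_{w\alpha}(P)$. So they are the elements of $\eps'(\cZ_{w\alpha})$. This proves (1) for downward and upward moves at once.

(2) By \eqref{eq:factor}, $\eps\rho_w(\delta)$ is now the product of a power of $t$, of a power $(u-\psi)^j$ and of a unit of $k[[u,t^{1/p}]]=k[[u-\psi,t^{1/p}]]$. If $w\alpha$ is a prefix of no $\sigma_i$, we can take $j=0$ and $\psi=0$. We apply the Abhyankar-Jung theorem to $\eps\rho_w(Q)$ in the variables $u-\psi$ and $t^{1/p}$, and divide its roots by $\eps\rho_w(a_d)$.
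\end{proof}

\subsection{Terminal expansions.}

The next lemma shows that the reduced procedure loses nothing by ignoring what lies below a terminal expansion.

\begin{lemma}\label{lem:terminal}
Let $(w,g)$ be a pair with a terminal expansion $\eps(g)=G((u-\psi)^{1/p},t^{1/p})$ over $\alpha$. Consider a sequence of moves that starts with a downward move using $\eps$, and stays among the words $w\alpha w'$. All its moves are possible. At the word $w\alpha w'$, it gives a series
$$G(\gamma,t^{1/p})\qquad\text{with}\qquad\gamma^p=\rho_{w'}(\tau s-\psi).$$
If the sequence ends at $w\alpha$, any upward move is then possible and gives a $\Gamma$-conjugate of $g$.
\end{lemma}
\begin{proof}
Put $\chi:=(u-\psi)^{1/p}=U^{1/p}(1-V\psi/\tau)^{1/p}$. It lies in the maximal ideal of $k[[U^{1/p},V^{1/p}]]$ and is a unit of $\cA$. So $\eps(g)\in\cA$, and its flip is $G(\chi^*,t^{1/p})$. Since $(\chi^*)^p=\tau/u-\psi$, for any place $\eps'$ over $\infty$ we have $\chi^*=\eps'(\gamma)$, where $\gamma\in\cE$ and $\gamma^p=\tau s-\psi$. As $v(\gamma)>0$, the series $G(\gamma,t^{1/p})$ belongs to $\cE$. It is the result of the first move.

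The only zero of $\tau s-\psi$ is $\psi/\tau\in k[[\tau]]$. So $N$ is adapted to $Y^p-(\tau s-\psi)$. By Proposition \ref{prop:nec}(1), the subsequent moves are possible on $\gamma$ and take it to $p$th roots of the series $\rho_{w'}(\tau s-\psi)$. These roots have positive order. Write $G=G_0/(XT)^{pc}$ with $G_0\in k[[X,T]]$. Parts (2) and (3) of Lemma \ref{lem:formal} show that the moves commute with $G$.

Finally, let $\gamma^p=\tau s-\psi$ and let $\eps'$ be any place over $\infty$. Then $\eps'(\gamma)=\zeta\chi^*$ with $\zeta^p=1$, so the flip of $\eps'(G(\gamma,t^{1/p}))$ is $G(\zeta\chi,t^{1/p})$. This series is obtained from $\eps(g)$ by an automorphism of the Puiseux field over $k((u))$ that multiplies $u^{1/p}$ by $\zeta$. Hence it is again an expansion of $g$ over $\alpha$, which gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}.}

By Theorem \ref{theo:line}, it suffices to prove the theorem for an arbitrary $f\in\cE$, with $\cM$ in place of $F$. Integrality is then to be read as the condition that the monic minimal polynomial of $f$ lies in $\cT[Y]$.\medskip

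\noindent\emph{{\rm(i)} implies {\rm(ii)} and {\rm(iii)}.} Let $P\in\cT[Y]$ be irreducible over $\cM$, of degree $d$, with $P(f)=0$. Let $N$ be adapted to $P$. By Proposition \ref{prop:nec}(1), condition (C1) holds and $S_w\subseteq\cZ_w$ for all $w$. So (C2) holds too.

By Proposition \ref{prop:nec}(2), every nonempty word met by the reduced procedure is a prefix of two distinct $\sigma_i$. Two such series have $Nv(\sigma_i-\sigma_j)$ nonempty common prefixes. Therefore
$$|\Sigma|\ \leq\ d\,\Big(1+N\sum_{i<j}v(\sigma_i-\sigma_j)\Big).$$
By the same proposition, the coefficients of an element of $\cZ_w$ can have a pole over $\alpha\in k$ only if $w\alpha$ is a prefix of some $\sigma_i$. This proves (ii).

For $g\in\cZ_w$, the series $\rho_w(a_d)g$ is a root of a monic polynomial over $\cT$. So \eqref{eq:weight} holds with $b=a_d$. By Proposition \ref{prop:suff}, $S_\emptyset=\cZ_\emptyset$, and then $S_w=\cZ_w$ for all $w$. Thus $P_w=\rho_w(P)/\rho_w(a_d)$, and Gauss's lemma gives
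$$\kappa(w)=v(\rho_w(a_d))-\min_jv(\rho_w(a_j)).$$
The minimum does not decrease when a letter is added to $w$. By \eqref{eq:order}, it follows that $N(\kappa(w)-\kappa(w^-))$ is at most the number of zeros of $a_d$, counted with multiplicity, that have $w$ as a prefix. Summing over the words of a given length, we obtain (C3).\medskip

\noindent\emph{{\rm(ii)} implies {\rm(i)}.} We argue by induction on the length of a sequence of moves from $(\emptyset,f)$, using Lemma \ref{lem:terminal}. Every move is possible, and every determination either belongs to $\Sigma$ or is reached, as in that lemma, from a terminal expansion of some $(w,g)\in\Sigma$. So (C1) holds. Moreover $S_\emptyset$ is the set of series attached to the empty word in $\Sigma$, so (C2) holds.

It remains to find $b$ as in \eqref{eq:weight}. If the terminal expansion has no negative power of $u$, we may take $\psi=0$ and $G\in T^{pv(g)}k[[X,T]]$. The determinations reached from it then have order at least $v(g)$. Only finitely many other terminal expansions occur. For each of them, put $\Psi:=\phi_{w\alpha}+\tau^{|w|}\psi$, so that
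$$\rho_{w\alpha w'}(s-\Psi)=\tau^{|w|}\rho_{w'}(\tau s-\psi).$$
By Lemma \ref{lem:terminal}, a determination reached from it at the word $w\alpha w'$ has order at least $-c\,\big(1+v(\rho_{w\alpha w'}(s-\Psi))\big)$, for a constant $c$. Hence a large power of $t\prod_\Psi(s-\Psi)$ satisfies \eqref{eq:weight}. Proposition \ref{prop:suff} gives (i) and the assertion on the conjugates.\medskip

\noindent\emph{{\rm(iii)} implies {\rm(i)}.} By Gauss's lemma, $-\kappa(w)$ is the least order of a coefficient of $P_w$. Choose a multiple $q$ of $N$ such that the exponents of $t$ in $P_\emptyset$ lie in $\frac1q\mathbb{Z}$. The exponents of $u$ in the expansions of $P_w$ are integers. So, by induction on $|w|$, the exponents of $t$ in every $P_w$ lie in $\frac1q\mathbb{Z}$. Let $M$ bound the sums in (C3), and call a nonempty word $w$ \emph{polar} if $\kappa(w)>\kappa(w^-)$. There are at most $qM$ polar words of each length.

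We claim that if $w$ is polar, then so is $w\alpha$ for some $\alpha\in k$. Let $h$ be a coefficient of $P_w$ of order $-\kappa(w)$, and let $c\in k(s)$ be its leading coefficient. If $c$ were a polynomial, the expansion of $h$ over $\infty$ would contain a monomial $u^mt^{-\kappa(w)}$ with $m\leq0$. Its flip occurs in the expansion of a coefficient of $P_{w^-}$, so we would get $\kappa(w^-)\geq\kappa(w)$. Hence $c$ has a pole at some $\alpha\in k$. By Lemma \ref{lem:pole}, $\kappa(w\alpha)\geq\kappa(w)+1/N$, as claimed.

So every polar word is a prefix of an infinite word all of whose long enough prefixes are polar. There are at most $qM$ such infinite words, say $\psi_1,\ldots,\psi_e\in k[[\tau]]$. Summing the increments of $\kappa$ along the prefixes of $w$, we get
$$\kappa(w)\leq\kappa(\emptyset)+M\sum_i\ell(w,\psi_i).$$
By \eqref{eq:order}, the element $b:=t^{\kappa(\emptyset)}\prod_i(s-\psi_i)^{\lceil NM\rceil}$ satisfies $v(\rho_w(b))\geq\kappa(w)$ for all $w$. So it satisfies \eqref{eq:weight}, and Proposition \ref{prop:suff} gives (i) and the assertion on the conjugates.\medskip

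\noindent\emph{Integrality.} If $f$ is a root of a monic $P\in\cT[Y]$, its determinations are roots of the monic polynomials $\rho_w(P)$, so they have nonnegative order. The converse is Proposition \ref{prop:suff} with $b=1$.\qed

\section{Algebraic independence.}\label{sect:indep}

\begin{proof}[Proof of Theorem \ref{theo:indep}]
Assume that $y$ is not integral. Suppose that there is a relation
$$\sum_{\underline\beta}a_{\underline\beta}\,g_1(y)^{\beta_1}\cdots g_l(y)^{\beta_l}=0,$$
where the sum is finite and nonempty, and the $a_{\underline\beta}\in R$ are nonzero. Choose $N$ for which $\iota(y)$ satisfies (iii). By Theorem \ref{theo:main}, some determination of $\iota(y)$ has negative order. Take a shortest sequence of moves that leads to a determination of order at most $0$. Say that its last move starts from $(w,f)$ and uses the expansion
$$b:=\eps(f)=\sum_{m,n}c_{m,n}u^mt^n\in\cA .$$
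All the determinations up to $(w,f)$ have positive order. By Lemma \ref{lem:formal}, the relation is carried along these moves. With $b_{\underline\beta}:=\eps\rho_w\iota(a_{\underline\beta})\neq0$, we obtain
\begin{equation}\label{eq:relation}
\sum_{\underline\beta}b_{\underline\beta}\,g_1(b)^{\beta_1}\cdots g_l(b)^{\beta_l}=0 .
\end{equation}

For $0\leq\theta\leq1/N$, consider the minimum of $n+\theta m$ on the support of $b$. By Dickson's lemma applied to the exponents of $U$ and $V$, it is the minimum of finitely many affine functions of $\theta$. It is positive at $\theta=0$ and at most $0$ at $\theta=1/N$. Fix $\theta\in(0,1/N]$ where it vanishes. This number is rational.

We now use the flip of parameter $\theta$, which is the substitution $u\mapsto t^\theta/u$. As in Section \ref{sect:prelim}, it is a ring homomorphism on the series for which $n+\theta m$ is bounded below. The $\theta$-flip of $b$ has order $0$, and its leading coefficient is
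$$c(u)=\sum_{n+\theta m=0}c_{m,n}u^{-m}.$$
Since $n>0$ on the support of $b$, the series $c$ has only positive exponents. The support of $b$ lies in $\{n>0,\ n+\theta m\geq0\}$. Hence the $\theta$-flip of $g_i(b)$ exists, has nonnegative order, and has $g_i(c)$ as its coefficient of $t^0$.

The series $c$, and the leading coefficients of the $\theta$-flips of the $b_{\underline\beta}$, are algebraic over $k(u)$. If $\theta=1/N$, this holds because the last move is possible at $f$ and at the $\rho_w\iota(a_{\underline\beta})$. If $\theta<1/N$, they are finite sums of monomials, because a line on which $n+\theta m$ is constant meets the support of an element of $\cA$ in a finite set. As $c$ is not constant, all of them are algebraic over $k(c)$.

Apply the $\theta$-flip to \eqref{eq:relation}, and take the coefficient of the lowest power of $t$ that occurs in the flips of the $b_{\underline\beta}$. We get a nontrivial polynomial relation between $g_1(c),\ldots,g_l(c)$, with coefficients algebraic over $k(c)$. So $g_1,\ldots,g_l$ are algebraically dependent over $k(Z)$. By linear algebra, they are dependent over $K(Z)$. This contradiction proves the first assertion.

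If $g$ is algebraic, then $g(y)$ is algebroid. If $y$ is integral, then $R[y]$ is a complete local ring whose maximal ideal consists of its elements of positive order, so $g(y)\in R[y]$. In the remaining case, $g(y)$ is transcendental by the first assertion.
\end{proof}

\section{Examples.}\label{sect:ex}

\begin{ex}
We run the reduced procedure on $\sqrt{x_1^2+x_2^4}/x_2$. For readability we use the line $\ux=(st,t)$ instead of the generic one, which is allowed in Section \ref{sect:disc}. We take $N=1$ and
$$f=s\sqrt{1+t^2/s^2}=s+\frac{t^2}{2s}-\frac{t^4}{8s^3}+\cdots .$$
The coefficients of $f$ are rational, so $\Gamma$ alone produces no conjugate. Its expansions over $\alpha\in k\setminus\{0\}$ are terminal. Its expansion over $0$ is $U\sqrt{1+V^2}$. The flip $V\sqrt{1+U^2}$ is an expansion over $\infty$ of $t\sqrt{s^2+1}$, and all the expansions of this series over points of $k$ are terminal. Now $\Gamma$ gives $-t\sqrt{s^2+1}$, and the upward move gives $-f$. The procedure stops with the four pairs $(\emptyset,\pm f)$ and $(0,\pm t\sqrt{s^2+1})$. The minimal polynomial is $(Y-f)(Y+f)$.
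\end{ex}

\begin{ex}\label{ex:hidden}
\emph{For every $n\geq1$, there is a transcendental series $y\in\cH_2$ with the following property. For all the multiples $N$ of some integer, every sequence of moves from $(\emptyset,\iota(y))$ that leaves the empty word at most $n$ times is possible, and meets only series of nonnegative order.} In particular, no number of downward moves reveals that $y$ is transcendental.

Put $d:=n+2$ and $e_j:=1+\binom{d-j}{2}$. Choose pairwise non-proportional linear forms $\Lambda_0,\ldots,\Lambda_d\in K[x_1,x_2]$, and let
$$P:=\sum_{j=0}^d\Lambda_j^{e_j}Y^j .$$
By the Newton polygon, the roots $y_1,\ldots,y_d$ of $P$ can be numbered so that $y_j$ has order $d-j$ and initial form $-\Lambda_{j-1}^{e_{j-1}}/\Lambda_j^{e_j}$. The sum of the conjugates of $y_1$ has one of these initial forms, so it does not lie in $R$. Hence $y_1$ is not integral. By Theorem \ref{theo:indep}, $y:=\exp(y_1)$ is transcendental.

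Let $N$ be adapted to $\iota(P)$. Consider a sequence of moves that starts from $(\emptyset,\iota(y_i))$ with $i\leq d-2$, and ends at the latest when it returns to the empty word. We claim that it meets only series of positive order, and that it can only return to some $\iota(y_{i'})$ with $i'\leq i+1$.

Let $\alpha$ be its first letter and $\eps$ its first place. Choose $j\in\{i,i+1\}$ with $\Lambda_j(\ul\alpha+\um)\neq0$, and put $c:=d-j-1/2>0$. The polynomial $t^{-e_j-cj}\,\eps\iota(P)(t^cY)$ lies in $k[[u]][[t^{1/2}]][Y]$. Modulo $t^{1/2}$, it is a unit times $Y^j$. By Hensel's lemma, it has a monic factor $Q(u,t,Y)$ congruent to $Y^j$. The roots of $Q$ are the $t^{-c}\eps\iota(y_{i'})$ with $i'\leq j$. Now $Q(\tau s,t,Y)\in\cT[Y]$. By Lemma \ref{lem:formal}, if the sequence meets $(\alpha w',g)$, then $t^{-c}g$ is a root of $\rho_{w'}(Q(\tau s,t,Y))$. So $v(g)>c$. If it returns to $(\emptyset,g)$, then flipping back shows that an expansion of $t^{-c}g$ is a root of $Q$. So again $v(g)>c$. This proves the claim.

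Thus a sequence from $(\emptyset,\iota(y_1))$ that leaves the empty word at most $n$ times meets only series of positive order. By Lemma \ref{lem:formal}(3), the same moves are possible on $\iota(y)$, and they give series of order $0$.
\end{ex}

\begin{ex}\label{ex:infinite}
Condition (C2) cannot be omitted, even when all the determinations have nonnegative order. Consider the series
$$y:=\sum_{j\geq1}x_2^j\gamma_j\in\cH_2,\qquad \gamma_j:=x_1\sqrt{1+x_2^{2j+2}/x_1^2}.$$
The two factors $\iota(x_1\pm\sqrt{-1}\,x_2^{j+1})$ of $\iota(\gamma_j^2)$ have one zero each, and it lies in $k[[t]]$. So every $N$ is adapted to all the polynomials $Y^2-\iota(\gamma_j^2)$.

A sequence of moves ending at a word $w$ takes $\iota(\gamma_j)$ to a square root of $\rho_w\iota(x_1^2+x_2^{2j+2})$, which has nonnegative order. For large $j$, this square root lies in $k(s)((\tau))$, because $v(\rho_w\iota(x_1))\leq1+|w|/N$. So Lemma \ref{lem:formal}(3) applies to $y$ at each move. Condition (C1) holds, and no determination has negative order.

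On the other hand, the elements $x_1\pm\sqrt{-1}\,x_2^{j+1}$ are pairwise non-associate primes of $R$. So the sum of the first $l$ terms of $y$ has $2^l$ conjugates, given by all the choices of signs. By Theorem \ref{theo:main}, each of them is reached by a sequence of moves. The same sequences take $\iota(y)$ to $2^l$ distinct series, since the terms $x_2^j\gamma_j$ have distinct orders. Therefore $S_\emptyset$ is infinite for every $N$, and $y$ is transcendental.
\end{ex}

\end{document}
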